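\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\MM}{\overline{\mathscr{M}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\genj}{\langle J\rangle}
\newcommand{\seven}{\langle\omega^{\otimes 7}\rangle}
\newcommand{\st}{\mathrm{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $D_4$ Conjecture Modulo Seven]{Witten's $D_4$ Conjecture by Reduction Modulo Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
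We give a short proof of the theorem of Fan, Francis, Jarvis, Merrell and Ruan
that the $D_4$ Kac-Wakimoto/Drinfeld-Sokolov hierarchy governs the FJRW theories
of $(D_4,\genj)$ and $(D_4^T,G_{max})$. Both cases come down to the non-vanishing
of an Euler number on $\MM_{0,7}$. We read off this number modulo $7$ from the
three curves fixed by a cyclic permutation of the marked points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten conjectured that the intersection theory attached to a simple singularity
is governed by an integrable hierarchy of type ADE. This was proved in type $A$ by
Faber, Shadrin and Zvonkine \cite{FSZ}. Fan, Jarvis and Ruan \cite{FJR} built the
general theory, now called FJRW theory, and treated types $D$ and $E$ with two
exceptions: $D_4=x^3+xy^2$ with the group generated by its exponential grading
operator $J$, and $D_4^T=x^3y+y^2$ with its group $G_{max}$ of all diagonal
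symmetries. These were settled by Fan, Francis, Jarvis, Merrell and Ruan
\cite{FFJMR}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
The $D_4$ Kac-Wakimoto/Drinfeld-Sokolov hierarchy has among its tau-functions both
of the following total descendant potentials:
\begin{enumerate}
\item $\D^{FJRW}_{D_4,\genj}$;
\item $\D^{FJRW}_{D_4^T,G_{max}}$.
\end{enumerate}
\end{thm}

As in \cite{FJR,FFJMR}, the descendant variables are matched with the times of the
hierarchy by a linear change of variables and the dilaton shift.

General results, which serve equally for all simple singularities, reduce the
theorem to identifying the genus-zero primary potential with that of Saito's
Frobenius manifold. The obstacle is that the four-point correlators of
$(D_4,\genj)$ have broad insertions, so that their definition involves the Witten
equation. The way around it, found in \cite{FFJMR} and kept here, is to use the
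WDVV equations to pass to a seven-point correlator with only narrow insertions.
One must then show that this correlator is not zero. In \cite{FFJMR} it is
expanded by Chiodo's formula \cite{Chi}, rewritten in terms of divisors on
$\MM_{0,7}$, and integrated by computer. Separate four-point calculations from
\cite{FJR} are needed for $D_4^T$ and for the B-model.

Other methods are now available. Narrow correlators can be extracted from
$I$-functions \cite{Ac,SZ}, at the price of a genus-zero mirror theorem. He and Li
\cite{HL} compute broad four-point correlators of $x^p+y^q$ by means of matrix
factorizations, working in the Polishchuk-Vaintrob version of the theory.

The observation of this paper is that the seven-point correlator need not be
evaluated. Its seven insertions are equal, so it is the Euler number of a bundle
that is equivariant under cyclic permutation of the markings. Modulo $7$ it is
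therefore a sum over fixed points. There are three fixed points, all of them
smooth curves, and they make the same non-zero contribution. This treats $D_4$ and
$D_4^T$ together. It uses no Grothendieck-Riemann-Roch formula, no mirror theorem
and no intersections of boundary divisors, and no four-point correlator has to be
computed in either model.

The fixed point formula we use is classical; see \cite{CF,Qu}. The same rotation
of marked points, with one more marking on the axis, underlies the quantum
Steenrod operations \cite{SW,KiW}.

\section{Background and Notation}

\subsection{The A-model}

Let $W$ be $D_4$ or $D_4^T$. Its weights are $q_j=1/d_j$ for $j\in\{x,y\}$, where
\[
(d_x,d_y)=(3,3)\ \text{ for } D_4,\qquad (d_x,d_y)=(6,2)\ \text{ for } D_4^T .
\]
In both cases the group $G$ of Theorem~\ref{thm:main} is generated by
$J=(e^{2\pi i q_x},e^{2\pi i q_y})$ and has order $r:=d_x$. The central charge is
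$\hat c=\sum(1-2q_j)=2/3$. We recall what we need from \cite[\S\S2--4]{FJR}.

Write $\gamma\in G$ as $(e^{2\pi i\Theta_x},e^{2\pi i\Theta_y})$ with
$0\le\Theta_j<1$, and let $N_\gamma$ be the dimension of its fixed space. The
sector $\ch_\gamma$ is isomorphic to the $G$-invariant part of the Milnor ring of
$W|_{\mathrm{Fix}(\gamma)}$ times the volume form of $\mathrm{Fix}(\gamma)$. It
has degree $N_\gamma/2+\sum(\Theta_j-q_j)$. If $N_\gamma=0$ the sector is called
\emph{narrow} and has a standard generator $\be_\gamma$; otherwise it is
\emph{broad}. The state space $\ch=\bigoplus\ch_\gamma$ has a non-degenerate
pairing $\eta$. We put
\[
\id=\be_J,\qquad \omega=\be_{J^{-1}},\qquad\text{so that }\ \eta(\id,\omega)=1 .
\]

The FJRW classes $\Lambda_{g,n}:\ch^{\otimes n}\to H^*(\MM_{g,n})$ form a
cohomological field theory with flat identity $\id$, and
$\Lambda_{g,n}(\alpha_1,\dots,\alpha_n)$ has complex degree
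$\hat c(g-1)+\sum\deg\alpha_i$. The total descendant potential $\D^{FJRW}_{W,G}$
is the exponential of the generating series of their integrals against powers of
the $\psi$ classes. The genus-zero primary potential is
\[
F(\tau)=\sum_{n\ge3}\frac{\langle\tau^{\otimes n}\rangle}{n!},\qquad
\langle\tau^{\otimes n}\rangle=\int_{\MM_{0,n}}\Lambda_{0,n}(\tau,\dots,\tau),
\qquad \tau\in\ch .
\]
The axioms just listed give the following property.
\begin{itemize}
\item[$(*)$] $F$ satisfies the WDVV equations and
$\partial_{\id}F=\frac12\eta(\tau,\tau)$. It is homogeneous of weight $3-\hat c$
when the coordinate along a class $\alpha$ has weight $1-\deg\alpha$.
\end{itemize}

We use just one moduli space of $W$-curves, namely the stack $\W$ of genus-zero
curves with seven markings, all in the sector $J^{-1}$. A $W$-structure consists
of orbifold line bundles $\LL_x,\LL_y$, with isomorphisms to $K_{\log}$ prescribed
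by the monomials of $x^3+xy^2+x^2y$ in the case of $(D_4,\genj)$, and by those of
$x^3y+y^2$ in the case of $D_4^T$ \cite[\S2.3]{FJR}. These force
$\LL_y\cong\LL_x$ and $\LL_y\cong\LL_x^3$, respectively, and
$\LL_j^{d_j}\cong K_{\log}$. So $\W$ is a stack of $r$-spin curves
\cite{AJ}.

On a curve of genus zero, an $r$-spin structure is determined up to isomorphism by
its sectors at the markings. Hence $\st:\W\to\MM_{0,7}$ is the map to the coarse
moduli space. The automorphisms of a spin curve come from the scalars $\mu_r$ and
from the local groups at the nodes, which are subgroups of $\mu_r$. In particular,
\emph{all automorphism groups in $\W$ have order prime to $7$}.

Finally, let $\pi$ be the universal curve over $\W$. The concavity axiom
\cite[Thm 4.1.8]{FJR} says that if $\LL_x$ and $\LL_y$ have no non-zero sections
on any fiber of $\pi$, then
\begin{equation}\label{eq:concave}
\Lambda_{0,7}(\omega,\dots,\omega)=\frac{1}{\deg(\st)}\,\st_*c_{top}(E),
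\qquad E:=\bigl(R^1\pi_*(\LL_x\oplus\LL_y)\bigr)^* .
\end{equation}

\subsection{The B-model}

Saito's Frobenius manifold of $D_4$ is the base of the miniversal deformation of
the singularity; see \cite[\S2]{GM}. Its tangent algebra at a point is the
Jacobian algebra of the deformed polynomial, so it is semisimple at a generic
point. Homogeneous flat coordinates identify the base with the graded Milnor ring,
and its potential $F^S$ satisfies $(*)$ with $\hat c=2/3$ and with $\eta$ the
residue pairing. The primitive form is any non-zero constant multiple of the
standard volume form. By changing the constant we can multiply $\eta$ and $F^S$ by
any non-zero number. Givental's formula \cite[\S2]{GM} assigns to this Frobenius
manifold a total descendant potential $\D^{SG}_{D_4}$, defined up to a constant
factor.

We quote two general theorems, both of which are also used in \cite{FFJMR}.

\begin{thm}[\cite{GM,FGM}]\label{thm:FGM}
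For any choice of the primitive form, $\D^{SG}_{D_4}$ is a tau-function of the
$D_4$ Kac-Wakimoto/Drinfeld-Sokolov hierarchy.
\end{thm}

For the passage between the two forms of the hierarchy, see \cite{HM}.

\begin{thm}[{\cite[\S6.2]{FJR}, following \cite{FSZ}}]\label{thm:genus}
If a linear isomorphism of $\ch$ with the Milnor ring of $D_4$ preserves the
grading and the identity and carries $F$ to $F^S$, then it carries
$\D^{FJRW}_{W,G}$ to $\D^{SG}_{D_4}$.
\end{thm}

This is the genus reduction available for central charge less than one. It is also
a special case of Teleman's theorem \cite{Te}, applied at a semisimple point; the
shift to that point involves only finite sums, since all degrees are less than
one. Our task is to verify its hypothesis.

\subsection{Fixed points modulo a prime}

Let $p$ be a prime and $\Gamma=\Z/p$. Identify the characters of $\Gamma$ with
\emph{weights} in $\FF_p$. Identify $H^{2n}(B\Gamma;\FF_p)$ with $\FF_p$ so that
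the Euler class $e(V)$ of an $n$-dimensional representation is the product of its
weights. We include a proof of the following standard formula.

\begin{lm}\label{lm:loc}
Let $\Gamma$ act holomorphically, with finitely many fixed points, on a compact
connected complex manifold $M$ of dimension $n>0$. For every
$\alpha\in H^{2n}_\Gamma(M;\FF_p)$,
\[
\int_M\alpha=\sum_{P\in M^\Gamma}\frac{\alpha|_P}{e(T_PM)}\qquad\text{in }\FF_p .
\]
\end{lm}

\begin{proof}
Each fixed point $P$ is isolated, so $e(T_PM)\ne0$. The equivariant class of $P$
has integral $1$, and it restricts to $e(T_PM)$ at $P$ and to $0$ at the other
fixed points. So the formula holds for this class. After subtracting multiples of
such classes we may assume that $\alpha$ vanishes on $M^\Gamma$. Then $\alpha$
comes from $H^{2n}_\Gamma(M,M^\Gamma;\FF_p)$, which equals
$H^{2n}(M/\Gamma,M^\Gamma;\FF_p)$ because the action is free off $M^\Gamma$. Since
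$M\to M/\Gamma$ has degree $p$, the integral of $\alpha$ is zero.
\end{proof}

\section{State Spaces}

We check that each of the three state spaces has a basis with degrees
$0,\frac13,\frac13,\frac23$. Nothing else about them will be needed.

\subsection{The B-model of $D_4$}
The Milnor ring $\C[x,y]/(3x^2+y^2,xy)$ has the basis $1,x,y,x^2$, with these
degrees.

\subsection{The A-model of $(D_4^T,G_{max})$}
The sectors of $J$, $J^3$ and $J^5=J^{-1}$ are narrow, of degrees $0$, $\frac13$
and $\frac23$. Those of $J^2$ and $J^4$ are zero, since $dy$ is not invariant. The
Milnor ring of $D_4^T$ is $\C[x]/(x^5)$, so the sector of $J^0$ is spanned by
$x^2\,dx\wedge dy$. It has degree $\frac13$.

\subsection{The A-model of $(D_4,\genj)$}
The sectors of $J$ and $J^2=J^{-1}$ are narrow, of degrees $0$ and $\frac23$. The
sector of $J^0$ has the basis $x\,dx\wedge dy$, $y\,dx\wedge dy$ and has degree
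$\frac13$.

\section{The Common Form of the Potentials}

In the B-model, let $\omega$ denote the class of degree $\frac23$ with
$\eta(\id,\omega)=1$. In all three theories $\eta$ is non-degenerate on the plane
of degree $\frac13$, so this plane has a basis of isotropic vectors $U,V$ with
$\eta(U,V)=1$. Write $\tau=t\id+uU+vV+s\omega$.

\begin{prop}\label{prop:form}
In each of the three theories there are $a,b\in\C$ such that the genus-zero
primary potential is
\[
F^{a,b}=\frac12t^2s+tuv+\frac16(au^3+bv^3)s+\frac{ab}{6}\,uvs^3
+\frac{(ab)^2}{840}\,s^7 .
\]
\end{prop}

\begin{proof}
Multiply the weights in $(*)$ by three. Then $t,u,v,s$ have weights $3,2,2,1$ and
the potential has weight $7$. It therefore has the form
\[
F=\tfrac12t^2s+tuv+As+Bs^3+Cs^5+cs^7,
\]
where $A,B,C$ are forms in $u,v$ of degrees $3,2,1$ and $c$ is a constant. With
subscripts denoting derivatives, the WDVV equations say that
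\[
[ij|kl]:=F_{ijt}F_{kls}+F_{ijs}F_{klt}+F_{iju}F_{klv}+F_{ijv}F_{klu}
\]
is symmetric in its four indices.

The equation $[uv|uv]=[uu|vv]$ is $2F_{uvs}=F_{uuu}F_{vvv}-F_{uuv}F_{uvv}$. At
$s=0$ it gives $A_{uv}=0$. Hence $A=(au^3+bv^3)/6$ for some $a,b$, and
$F_{uuv}=F_{uvv}=0$.

The equation $[uv|us]=[uu|vs]$ now becomes $F_{uss}=F_{uuu}F_{vvs}$. Together with
its counterpart under $u\leftrightarrow v$, it reads
\[
6sB_u+20s^3C_u=as(bv+3s^2B_{vv}),\qquad 6sB_v+20s^3C_v=bs(au+3s^2B_{uu}).
\]
The coefficients of $s$ give $B=ab\,uv/6$, and then those of $s^3$ give $C=0$.

Finally, $[uv|ss]=[us|vs]$ becomes $F_{sss}=F_{uus}F_{vvs}+F_{uvs}^2$. At $u=v=0$
it gives $210c=(ab/2)^2$.
\end{proof}

Up to a change of coordinates, $F^{1,1}$ is the known $D_4$ potential; compare
\cite[\S4]{FFJMR} and \cite[\S5]{Bu}.

\begin{crl}\label{crl:reduce}
In either FJRW theory, if $\seven\neq0$, then $\D^{FJRW}_{W,G}$ is a tau-function
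of the $D_4$ hierarchy.
\end{crl}

\begin{proof}
Write $F=F^{a,b}$ and $F^S=F^{a',b'}$. We have $\seven=7!\,(ab)^2/840=6(ab)^2$, so
$ab\ne0$. If $b'$ were zero, then $F^S_{vv}$ would vanish identically. The vector
$\partial_v$ would have square zero in every tangent algebra, contradicting
generic semisimplicity. So $b'\ne0$, and likewise $a'\neq0$.

Choose $\lambda,\mu\in\C^*$ with $\lambda^3=a/a'$ and $\mu^3=b/b'$. Then
\[
F(t,u,v,s)=(\lambda\mu)^{-1}F^S(t,\lambda u,\mu v,\lambda\mu s).
\]
Absorb the factor $(\lambda\mu)^{-1}$ into the choice of primitive form, and apply
Theorems~\ref{thm:genus} and~\ref{thm:FGM}.
\end{proof}

\section{Proof of the Main Theorem}

Let $\Z_{(7)}$ be the ring of rational numbers with denominator prime to $7$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:seven} below, in both theories $\seven$ is an element of
$\Z_{(7)}$ with non-zero image in $\FF_7$. It is therefore non-zero, and
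Corollary~\ref{crl:reduce} applies.
\end{proof}

\begin{lm}\label{lm:seven}
The correlator $\seven$ lies in $\Z_{(7)}$. Modulo $7$ it equals $1/3$ for
$(D_4,\genj)$ and $3$ for $(D_4^T,G_{max})$.
\end{lm}

\begin{proof}
Put $M=\MM_{0,7}$, a compact complex manifold of dimension four. Index the
markings $p_i$ by $\Gamma=\Z/7$, and let $\Gamma$ act on $M$ and $\W$ by shifting
the indices.

\smallskip
\emph{Step 1: The correlator is an Euler number.}
Let $\sigma$ be a section of $\LL_j$ on any fiber of $\pi$. It vanishes at the
markings, where the local groups act non-trivially on $\LL_j$. So $\sigma^{d_j}$
is a section of $K_{\log}$ vanishing at the markings, that is, a section of the
dualizing sheaf of the underlying nodal curve. That curve has genus zero, so
$\sigma=0$. Thus \eqref{eq:concave} holds.

On a smooth fiber, let $|\LL_j|$ be the push-forward of $\LL_j$ to the underlying
$\PP^1$, and let $\Delta=\sum p_i$. Every marking has $\Theta_j=1-1/d_j$, so the
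$W$-structure induces an isomorphism \cite[\S2.1]{FJR}
\begin{equation}\label{eq:root}
|\LL_j|^{d_j}\cong K_{\log}\bigl(-(d_j-1)\Delta\bigr)=K\bigl((2-d_j)\Delta\bigr).
\end{equation}
By Serre duality the fiber of $E$ is $H^0(N_x)\oplus H^0(N_y)$, where
$N_j=K\otimes|\LL_j|^{-1}$ has degree $5-12/d_j$. Explicitly,
\begin{equation}\label{eq:degrees}
(\deg N_x,\deg N_y)=(1,1)\ \text{ for }D_4,\qquad
(\deg N_x,\deg N_y)=(3,-1)\ \text{ for }D_4^T .
\end{equation}
So $E$ has rank four. It is $\Gamma$-equivariant, since its definition does not
involve the order of the markings.

The automorphism groups in $\W$ have order prime to $7$, so they have no higher
cohomology with coefficients in $\Z_{(7)}$. By the Leray spectral sequence,
\[
\st^*:H^*_\Gamma(M;\Z_{(7)})\longrightarrow H^*_\Gamma(\W;\Z_{(7)})
\]
is an isomorphism. The equivariant Euler class of $E$ is therefore $\st^*\alpha$
for some $\alpha\in H^8_\Gamma(M;\Z_{(7)})$. By \eqref{eq:concave} and the
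projection formula,
\[
\seven=\int_M\alpha\ \in\ \Z_{(7)} .
\]

\smallskip
\emph{Step 2: There are three fixed points.}
A point of $M^\Gamma$ is a stable curve with an automorphism $g$ such that
$g(p_i)=p_{i+1}$. Since $g^7$ fixes the markings, it is the identity. The curve
has at most five components, so $g$ preserves each of them. All the markings thus
lie on one component, and by stability the curve is $\PP^1$.

Choose a coordinate $z$ in which $g$ fixes $0$ and $\infty$ and $p_0=1$. Then
$p_i=\zeta^i$ for a primitive seventh root of unity $\zeta$, and every such
$\zeta$ occurs. The only other such coordinate is $1/z$, which replaces $\zeta$ by
$\zeta^{-1}$. Hence $M^\Gamma$ consists of three points.

\smallskip
\emph{Step 3: The three points contribute equally.}
Fix $P\in M^\Gamma$. The symmetries of the spin curve over $P$ that cover powers
of $g$ form an extension of $\Gamma$ by $\mu_r$. An element of order $7$ splits
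this extension. So $\Gamma$ acts on the spin curve, hence on $|\LL_j|$ compatibly
with \eqref{eq:root}, and on the fiber $E_P$. By naturality of the Euler class,
$\alpha|_P=e(E_P)$.

Call an equivariant line bundle on $\PP^1$ \emph{balanced} if its fibers at $0$
and $\infty$ have opposite weights. Both $K$ and $\mathcal O(\Delta)$ are
balanced. Since $d_j$ is invertible modulo $7$, \eqref{eq:root} shows that
$|\LL_j|$ is balanced, and so is $N_j$.

Write the weight of the function $z$ as $2k$, with $k\in\FF_7^*$. If $N$ is
balanced of degree $m\ge0$, then $H^0(N)$ has weights
\[
-mk,\ (2-m)k,\ \dots,\ mk .
\]
Indeed, if $\sigma$ is a section with divisor $m\cdot\infty$, then
$\sigma,z\sigma,\dots,z^m\sigma$ is an eigenbasis. Its weights increase in steps
of $2k$. The first and last are the weights of the fibers at $0$ and $\infty$, so
they are opposite.

The cotangent space $T_P^*M$ is $H^0(K^2(\Delta))$, and $K^2(\Delta)$ is balanced
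of degree $3$. So $T_PM$ has weights $\pm k,\pm3k$, and $e(T_PM)=9k^4$. By
\eqref{eq:degrees}, $E_P$ has weights $k,-k,k,-k$ for $D_4$ and $\pm k,\pm3k$ for
$D_4^T$. The ratio $e(E_P)/e(T_PM)$ is thus $1/9$ for $D_4$ and $1$ for $D_4^T$,
at each of the three fixed points. Lemma~\ref{lm:loc} gives $\seven\equiv3/9$ and
$\seven\equiv3$ modulo $7$, respectively.
\end{proof}

\begin{rem}
The known exact values, which we have not used, give a check on both residues. For
$D_4$, the computer calculation in \cite{FFJMR} gives $2/27$ for the integral of
\eqref{eq:concave}, and $2/27\equiv1/3\pmod 7$. For $D_4^T$, choose $U,V$ with
$\be_{J^3}=(U+V)/\sqrt2$. The selection rule for line bundle degrees gives $a=b$,
and the value $\langle\be_{J^3},\be_{J^3},\be_{J^3},\omega\rangle=1/6$ from
\cite[\S6.3.7]{FJR} gives $a=\sqrt2/6$. Hence $\seven=6(ab)^2=1/54$, and
$1/54\equiv3\pmod7$.
\end{rem}

\end{document}
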